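# Finite jet determination at Levi-degenerate points by scaling and Gronwall's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertrand, Della Sala and Lamel proved finite jet determination for finitely smooth CR diffeomorphisms of a class of Levi-degenerate hypersurfaces in $\mathbb C^{n+1}$, using generalized stationary discs. We give a short, self-contained proof based on Cramer's rule, Gronwall's inequality and Stokes' theorem. We assume only that the model hypersurface is Levi-nondegenerate at some point. A further elementary argument lowers their bound on the jet order from $6nd+1$ to $(n+3)d$, where $d$ is the degree of the model.

## 1. Introduction

### Statement

Write $(z,w)\in\mathbb C^n\times\mathbb C$ and $v=\operatorname{Im}w$. Fix positive integers $m_1,\dots,m_n,d$. Give $z_j,\bar z_j$ the weight $m_j$, and give $w,v$ the weight $m_{n+1}=d$. Let $P(z,\bar z)$ be a real weighted homogeneous polynomial of degree $d$ such that

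$$\Delta:=\det\big(P_{z_j\bar z_k}\big)\not\equiv0. \tag{1}$$

This forces $m_1,\dots,m_n<d$, so $d\ge2$.

Let $\ell\ge d$. A germ at $0$ of a $C^\ell$ hypersurface *has model $P$* if it is a graph

$$M=\{\operatorname{Re}w=\psi(z,v)\},$$

where the Taylor polynomial of $\psi-P$ at $0$ contains no monomial of weight $\le d$.

**Theorem.** *Assume (1).*

*(a) There is an integer $\ell$, depending only on $P$ and the weights, with the following property. Let $M$ be a $C^\ell$ hypersurface with model $P$. Let $H,\tilde H$ be germs at $0$ of $C^\ell$ CR diffeomorphisms from $M$ to a $C^\ell$ hypersurface $M'\subset\mathbb C^{n+1}$. If $j_0^\ell H=j_0^\ell\tilde H$, then $H=\tilde H$.*

*(b) One can take $\ell=(n+3)d$.*

### Previous results

Two-jet determination for Levi-nondegenerate hypersurfaces goes back to É. Cartan, Tanaka, and Chern and Moser [CM]. For smooth finitely nondegenerate manifolds, finite jet determination is due to Ebenfelt [E] and to Kim and Zaitsev [KZ]. For finitely smooth Levi-nondegenerate manifolds, see [BB, T, BM]. Much more is known for analytic and formal maps [ELZ, LM, J], but those results do not show that a smooth map is determined by its Taylor series.

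For finitely smooth maps at degenerate points, Bertrand and Della Sala [BD] treated a class of hypersurfaces in $\mathbb C^2$. Bertrand, Della Sala and Lamel [BDL, Theorems 1.1 and 1.2] proved (a) under additional hypotheses on $P$ and $\psi$. They obtained a jet order of at most $6nd+1$ [BDL, Theorem 5.1].

Their proof solves a singular nonlinear Riemann–Hilbert problem. It uses Birkhoff factorization, estimates of partial indices, the implicit function theorem in Banach spaces of discs, and holomorphic extension of CR maps. I know of no other proof. The recent paper [ABMOZ] extends the same method of constructing discs to higher codimension.

### What is new

The main contribution is the proof. Part (a) is proved in Sections 2 and 3, without discs and without quoting any theorem of CR geometry. Section 4 is needed only for the explicit bound.

The Theorem contains Theorems 1.1, 1.2 and 5.1 of [BDL], all of which concern germs:

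* Their Theorem 1.1 assumes (1) together with a dimension bound on the Levi-degenerate set. The other two assume an *admissible vector*. Its definition [BDL, Definition 3.1] requires $\Delta\neq0$ along the boundary of a certain disc, except at one point. This implies (1).
* Their perturbation terms [BDL, Definition 4.7] have weight $>d$ in $z,\bar z$, or are $v$ times a term vanishing at $0$. So their hypersurfaces have model $P$ in our sense.
* We have $(n+3)d\le4nd<6nd+1$, and we require no more smoothness than they do.

Condition (1) is strictly weaker than the existence of an admissible vector. In $\mathbb C^2$ it says only that $P$ is not harmonic. For example, it holds for $P=|z|^4+2\tau\operatorname{Re}(z^3\bar z)$ with $\tau\ge2/3$, which has no admissible vector (see [ABMOZ, §1]).

### The idea and its sources

The difference $H-\mathrm{id}$ satisfies a *linear* equation. At Levi-nondegenerate points this gives a linear ODE for its 2-jet. After rescaling, the coefficients of the ODE are controlled by the model alone. Hence the rescaled 2-jet can shrink by at most a fixed factor each time the scale is halved. If it vanishes to high enough order at $0$, it must be zero.

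Several ingredients are classical, and we prove the versions we need.

* Lemma 1 is a linear form of the complete systems of Han [Ha] and Ebenfelt [E]. It starts from the reflection identity of Lewy and Pinchuk.
* Rescaling to the model is standard and is also used in [BD, BDL].
* Singular complete systems appear in the analytic setting in [ELZ, LM]. Zimmer [Z] compares ODE growth with vanishing order, using geodesics, to prove boundary rigidity.
* Section 3.3 is a Carleman-type argument with the Gaussian kernel of Baouendi and Treves [BT].

## 2. A linear system for the 2-jet

Let $\psi$ be a real $C^7$ function of $x=(z,v)$ on an open subset of $\mathbb C^n\times\mathbb R$. Put $w=\psi+iv$, so that $Z=(z,w)$ parametrizes the graph of $\psi$. Since $w_v\ne0$, the forms $\mathrm dz_j,\mathrm dw,\mathrm d\bar z_j$ are a complex coframe. The dual frame is

$$D_j=\partial_{z_j}-w_{z_j}T,\qquad D_{n+1}=T=w_v^{-1}\partial_v,\qquad \bar L_j=\partial_{\bar z_j}-w_{\bar z_j}T\qquad(1\le j\le n).$$

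These fields commute, because their brackets annihilate $z$, $w$ and $\bar z$.

A function $u$ is CR if $\bar L_ju=0$ for all $j$, that is, if

$$\mathrm du=\sum_{j=1}^{n+1}D_ju\;\mathrm dZ_j. \tag{2}$$

Its derivatives $D^\gamma u$ are then CR as well. Comparing values on $z,w,\bar z$ shows that the conjugate of $\bar L_j$ is

$$L_j=D_j+q_jT,\qquad q_j:=L_jw.$$

We write $a\cdot u=\sum a_ju_j$, without conjugation.

**Lemma 1.** *Let $a$ be a $\mathbb C^{n+1}$-valued $C^7$ function. Suppose that*

$$\Delta_1=\det(\bar L_kq_j)\quad\text{and}\quad\Delta_2=\det(a,\bar L_1a,\dots,\bar L_na)$$

*vanish nowhere. Then there is a matrix $\Omega$ of 1-forms with the following property. If $u$ is a $\mathbb C^{n+1}$-valued $C^7$ CR function with $\operatorname{Re}(a\cdot u)=0$, then $U=(D^\gamma u)_{|\gamma|\le2}$ satisfies*

$$\mathrm dU=\Omega\,U.$$

*The coefficients of $\Omega$ are universal polynomials in the derivatives of order $\le7$ of $\psi,a,\bar a$, and in $1/w_v$, $1/\Delta_1$, $1/\Delta_2$ and their conjugates.*

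*Proof.* Let $J_k$ denote the linear combinations of the components of $D^\gamma u$, $|\gamma|\le k$, whose coefficients are universal polynomials of this kind. We count the order of the derivatives in the coefficients at the end. A vector belongs to $J_k$ if its components do.

Any first derivative maps $J_k$ into $J_{k+1}$. Since the $D^\gamma u$ are CR, we also have

$$\bar L_jJ_k\subset J_k. \tag{3}$$

By (2), it suffices to prove that $D^\gamma u\in J_2$ when $|\gamma|=3$.

*Step 1.* Since $L_j\bar u=0$, we have

$$\bar a\cdot\bar u=-a\cdot u,\qquad (L_j\bar a)\cdot\bar u=-L_j(a\cdot u)\quad(1\le j\le n).$$

This linear system for $\bar u$ has determinant $\bar\Delta_2$. By Cramer's rule, $\bar u\in J_1$. Hence all first derivatives of $\bar u$ lie in $J_2$.

*Step 2.* Let $\alpha\in\mathbb N^n$ with $|\alpha|=3$. By Step 1 and (3), $\bar L^\alpha\bar u\in J_1$. Conjugating, we see that $L^\alpha u$ is a combination of the components of $\bar u$ and their first derivatives. By Step 1 again, $L^\alpha u\in J_2$.

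*Step 3.* Consider the following polynomial in $\xi\in\mathbb C^n$, whose coefficients are CR functions:

$$\Pi(\xi)=\prod_{j=1}^n(D_j+\xi_jT)^{\alpha_j}u=\sum_{\beta\le\alpha}\binom\alpha\beta\xi^\beta D^{\alpha-\beta}T^{|\beta|}u.$$

By the Leibniz rule, $L^\alpha u-\Pi(q)\in J_2$. So $\Pi(q)\in J_2$.

Since $\Delta_1\neq0$, there are linear combinations $Y_1,\dots,Y_n$ of the $\bar L_k$ with $Y_jq_j=1$ and $Y_jq_k=0$ for $k\neq j$. On polynomials in $q$ with CR coefficients, $Y_j$ acts as $\partial/\partial q_j$. By (3), therefore, $(\partial_\xi^\beta\Pi)(q)\in J_2$ for $|\beta|\le3$. Taylor's formula

$$\Pi(\xi)=\sum_{|\beta|\le3}(\partial^\beta_\xi\Pi)(q)\,\frac{(\xi-q)^\beta}{\beta!}$$

shows that all coefficients of $\Pi$ lie in $J_2$. Every $D^\gamma u$ with $|\gamma|=3$ is a constant multiple of such a coefficient, for a suitable $\alpha$.

The coefficients produced in Steps 1, 2 and 3 involve at most $1$, $4$ and $7$ derivatives of $\psi,a,\bar a$, respectively. So all the differentiations are legitimate. ∎

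## 3. Proof of part (a)

Assume $\ell\ge\max(d,8)$; the value of $\ell$ is fixed in Section 3.2. Replacing $H$ by $\tilde H^{-1}\circ H$, we may assume that $H$ maps $M$ to itself and has the $\ell$-jet of the identity. Then

$$u=H\circ Z-Z$$

is a $\mathbb C^{n+1}$-valued $C^\ell$ CR function with zero $\ell$-jet at $0$. We must show that $u=0$ near $0$.

### 3.1. Rescaling

For $t>0$ let $\delta_t=\operatorname{diag}(t^{m_1},\dots,t^{m_n},t^d)$, acting on $\mathbb C^{n+1}$ and on $\mathbb C^n\times\mathbb R$. Put

$$\psi_t=t^{-d}\,\psi\circ\delta_t,\qquad Z_t=(z,\psi_t+iv),\qquad u_t=\delta_t^{-1}\circ u\circ\delta_t.$$

These are defined on any given compact set once $t$ is small, and $u_t$ is CR for the graph of $\psi_t$.

Suppose a $C^\ell$ function $\theta$ has zero $\ell$-jet at $0$. For $|\beta|\le\ell$ and $t\to0$ we then have, locally uniformly,

$$|\partial^\beta(\theta\circ\delta_t)|\le t^{|\beta|}\,|(\partial^\beta\theta)\circ\delta_t|=o(t^\ell).$$

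Apply this to $u$ and to the Taylor remainder of $\psi-P$. Since the Taylor monomials of $\psi-P$ have weight $>d$, we get

$$\psi_t\to P\quad\text{and}\quad u_t=o(t^{\ell-d})\qquad\text{in }C^8_{\rm loc}(\mathbb C^n\times\mathbb R). \tag{4}$$

Let $r_t(z,w)=\psi_t(z,\operatorname{Im}w)-\operatorname{Re}w$, and let $\partial r_t$ be its vector of derivatives with respect to $z_1,\dots,z_n,w$. Since $H$ preserves $M$, the function $r_t$ vanishes at both $Z_t$ and $Z_t+u_t$. The fundamental theorem of calculus gives the exact linear equation

$$\operatorname{Re}(a_t\cdot u_t)=0,\qquad a_t:=\int_0^1(\partial r_t)(Z_t+su_t)\,\mathrm ds.$$

By (4),

$$a_t\to a_0:=(P_{z_1},\dots,P_{z_n},-\tfrac12)\qquad\text{in }C^7_{\rm loc}.$$

For the limiting pair $(P,a_0)$ we have $q_j=L_j(w+\bar w)=2P_{z_j}$. Hence $\Delta_1=2^n\Delta$ and $\Delta_2=\pm\Delta/2$.

### 3.2. Vanishing where the model is nondegenerate

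Fix a connected component $W$ of $\{\Delta\ne0\}\subset\mathbb C^n$ and a point $p$ of $G=W\times\mathbb R$. Since $\Delta$ is weighted homogeneous, $G$ is invariant under every $\delta_s$.

Let $U_t=(D^\gamma u_t)_{|\gamma|\le2}$, where the $D_j$ are formed with $\psi_t$. On each relatively compact open subset of $G$, Lemma 1 applies to $(\psi_t,a_t)$ for small $t$. It gives

$$\mathrm dU_t=\Omega_tU_t,\qquad \Omega_t\to\Omega_0\ \text{ locally uniformly on }G, \tag{5}$$

where $\Omega_0$ is smooth and depends only on $P$.

Let $K\subset G$ be compact. Join its points to $p$ by paths of bounded length inside a compact subset of $G$. On that subset, $\|\Omega_t\|\le\|\Omega_0\|+1$ for small $t$. Gronwall's inequality gives

$$\max_K|U_t|\le C_K\,|U_t(p)|\qquad\text{for all small }t. \tag{6}$$

The constant $C_K$ is independent of $M$, $H$ and $\ell$. Only the threshold for $t$ depends on them.

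By the chain rule, the $i$-th component of $u_t$ satisfies

$$D^\gamma u_{t,i}=t^{\,m\cdot\gamma-m_i}\,(D^\gamma u_i)\circ\delta_t. \tag{7}$$

For $|\gamma|\le2$ the exponent is at most $2d$. So $|U_{2t}(p)|\le4^d|U_t(\delta_2p)|$. By (6) with $K=\{\delta_2p\}$,

$$|U_{2t}(p)|\le C\,|U_t(p)|\qquad\text{for all small }t,$$

where $C$ depends only on the model and the chosen point $p$.

Now fix $\ell\ge\max(d,8)$ with $2^{\ell-d}\ge C$. By (4), $U_t(p)=o(t^{\ell-d})$. Hence, for every small $t$,

$$|U_t(p)|\le 2^{k(\ell-d)}\,|U_{t/2^k}(p)|\longrightarrow0\qquad(k\to\infty).$$

Thus $U_t(p)=0$ for all small $t$. By (6),

$$\text{for each compact }K\subset G,\quad u_t=0\text{ on }K\text{ for all small }t. \tag{8}$$

### 3.3. Vanishing near the origin

We show that (4) and (8) imply $u=0$ near $0$.

Choose a closed ball $B\subset W$ with centre $z^\circ$. For $|z^*|\le1$, consider the affine map

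$$z(\zeta)=z^\circ+\zeta(z^*-z^\circ),\qquad \zeta\in\mathbb C,\ |\zeta|\le3.$$

All these maps take values in one closed ball $B'$. There is also $\varepsilon\in(0,1)$, independent of $z^*$, such that $z(\zeta)\in B$ for $|\zeta|\le\varepsilon$.

Choose $b>2\max_{B'}|P|$, and then $R>1$ with $e^{-(R-1)^2/b^2}\le\varepsilon/3$. By (4) and (8), we can fix $t$ so small that $\psi_t$ and $u_t$ are defined near $B'\times[-R,R]$ and

$$2|\psi_t|\le b,\quad |\partial_v\psi_t|\le\tfrac12\quad\text{on }B'\times[-R,R],\qquad u_t=0\quad\text{on }B\times[-R,R].$$

We claim that $u_t(z^*,v^*)=0$ whenever $|z^*|\le1$ and $|v^*|\le1$.

Substitute $z=z(\zeta)$, and regard $u_t$ and $w=\psi_t+iv$ as functions on the cylinder $\{|\zeta|\le3,\ |v|\le R\}$. Let $w^*$ be the value of $w$ at $(1,v^*)$, and put

$$h=\zeta^{-1}\exp\frac{(w-w^*)^2}{b^2},\qquad\text{so that}\qquad |h|\le|\zeta|^{-1}\exp\Big(1-\frac{(v-v^*)^2}{b^2}\Big).$$

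Since $u_t=0$ for $|\zeta|\le\varepsilon$, we have $|h|\le e/3<1$ at every boundary point of the cylinder where $u_t\neq0$.

By (2), $\mathrm du_t$ is a combination of $\mathrm d\zeta$ and $\mathrm dw$. So for each integer $N\ge1$ the form

$$u_t\,h^N\,\frac{\mathrm d\zeta\wedge\mathrm dw}{\zeta-1},$$

taken to be zero near $\zeta=0$, is $C^1$ and closed away from $\zeta=1$. Apply Stokes' theorem outside a thin tube around $\{\zeta=1\}$, and let the tube shrink. The integral over the tube tends to $\pm2\pi i\,I_N$, where

$$I_N=\int_{-R}^R\Big[u_t\,e^{N(w-w^*)^2/b^2}\,w_v\Big]_{\zeta=1}\mathrm dv.$$

Since $1/|\zeta-1|$ is integrable over the boundary of the cylinder, we get $I_N=O((e/3)^N)$.

On the other hand, substitute $v=v^*+bs/\sqrt N$ in $I_N$. Since $|\partial_v\psi_t|\le\frac12$, the exponential has modulus at most $e^{-3s^2/4}$. Let $\lambda=w_v(1,v^*)$. Dominated convergence gives

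$$\frac{\sqrt N}{b}\,I_N\longrightarrow u_t(z^*,v^*)\,\lambda\int_{\mathbb R}e^{\lambda^2s^2}\,\mathrm ds=i\sqrt\pi\;u_t(z^*,v^*).$$

Therefore $u_t(z^*,v^*)=0$, as claimed. So $u=0$ near $0$, and part (a) is proved. ∎

## 4. Proof of part (b)

The pluriharmonic part of $P$ is $\operatorname{Re}p_0(z)$ for a holomorphic polynomial $p_0$ of weight $d$. The change of coordinates $w\mapsto w-p_0(z)$ removes it and preserves all the hypotheses. We may therefore assume that $P$ has no pluriharmonic terms.

Let $\kappa$ be the weighted degree of $P$ in $z$ alone. It equals the weighted degree in $\bar z$ alone, and $0<\kappa<d$.

Let $\mathfrak g$ be the real vector space of smooth maps $X:G\to\mathbb C^{n+1}$ that are CR for the model $w=P+iv$ and satisfy $\operatorname{Re}(a_0\cdot X)=0$. Solutions that are holomorphic at the origin are studied in [KMZ]. Ours may have poles there: an example is $X=(1/(2z),\,2z^2)$ for $P=|z|^4$. We therefore argue directly.

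**Lemma 2.** *If $X\in\mathfrak g$, then $\phi=a_0\cdot X$ is a polynomial in $(z,\bar z,v)$ of weighted degree less than $(n+3)d$.*

*Proof. Step 1: $\phi$ is a polynomial.* By Lemma 1, an element of $\mathfrak g$ is determined by its 2-jet at $p$. So $\dim\mathfrak g<\infty$.

Both $\partial_v$ and the invertible operator $\sigma X=\delta_2^{-1}\circ X\circ\delta_2$ preserve $\mathfrak g$, and $\sigma^{-1}\partial_v\sigma=2^d\partial_v$. The finite set of complex eigenvalues of $\partial_v$ is thus invariant under multiplication by $2^d$. So $\partial_v$ is nilpotent on $\mathfrak g$.

Hence $X$ is a polynomial in $v$, or equivalently in $w$, whose coefficients are functions on $W$. The coefficients of the powers of $w$ are holomorphic, because $X$ is CR.

Write $a_0=\sum_\alpha c_\alpha(z)\bar z^\alpha$, where each $\bar z^\alpha$ has weight at most $\kappa$. Then

$$\phi=\sum_\alpha F_\alpha(z,w)\,\bar z^\alpha,\qquad F_\alpha=c_\alpha\cdot X. \tag{9}$$

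As a function of $(z,\bar z,v)$, $\phi$ is annihilated by all derivatives of sufficiently high order in $\bar z$, and likewise in $v$. Since $\bar\phi=-\phi$, the same is true in $z$. So $\phi$ is a polynomial. An expansion in the monomials $\bar z^\alpha w^k$ with holomorphic coefficients is unique, so the $F_\alpha$ are polynomials too.

*Step 2: the degree in $z$.* Write a polynomial $Q$ on the model in the variables $(z,\bar z,\bar w)$, using $w=2P-\bar w$. Let $\nu(Q)$ be its weighted degree in $z$ alone. Then $\nu$ is additive on products. In these variables $\bar L_k=\partial_{\bar z_k}+2P_{\bar z_k}\partial_{\bar w}$, which raises $\nu$ by at most $\kappa$. Since $\phi=-\sum_\alpha\overline{F_\alpha}\,z^\alpha$, we obtain

$$\nu(\phi)\le\kappa,\qquad\nu(\bar L_k\phi)\le2\kappa.$$

We have $\bar L_k\phi=\sum_{j\le n}P_{z_j\bar z_k}X_j$. By Cramer's rule, for $j\le n$ the product $\Delta X_j$ is a polynomial with

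$$\nu(\Delta X_j)\le(n-1)\kappa+2\kappa=(n+1)\kappa.$$

For $\alpha\ne0$, the last component of $c_\alpha$ is zero and the others have $\nu\le\kappa$. So $\nu(\Delta F_\alpha)\le(n+2)\kappa$, and therefore

$$\nu(F_\alpha)\le(n+2)\kappa. \tag{10}$$

By (9), the same bound follows for $\alpha=0$.

*Step 3: the full degree.* For a nonzero $F\in\mathbb C[z,w]$, the number $\nu(F)$ is the degree of $F$ when $w$ is given the weight $\kappa$ in place of $d$. To see this, let $F^*$ be the top part of $F$ for these weights, and let $P^*$ be the part of $P$ of degree $\kappa$ in $z$. The polynomial $F^*(z,2P^*)$ is nonzero, because $P^*$ has positive degree $d-\kappa$ in $\bar z$. So it is the top part in $z$ of $F(z,2P-\bar w)$.

By (10), every monomial $z^\beta w^k$ of $F_\alpha$ thus satisfies $\sum m_j\beta_j+k\kappa\le(n+2)\kappa$. Multiplying by $d/\kappa>1$ shows that its usual weight $\sum m_j\beta_j+kd$ is at most $(n+2)d$. By (9), $\phi$ has weighted degree at most $(n+2)d+\kappa<(n+3)d$. ∎

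*Proof of (b).* Let $\ell=(n+3)d$. Then $\ell\ge\max(d,8)$, so (4)–(7) hold. It suffices to show that $U_t(p)=0$ for all small $t$, since (8) and Section 3.3 then apply.

Suppose this fails. The function $t^{d-\ell}|U_t(p)|$ is continuous by (7), and it tends to $0$ as $t\to0$ by (4). So for large $j$ it attains a positive maximum on $(0,1/j]$, at some point $t_j$. Then

$$|U_{st_j}(p)|\le s^{\ell-d}\,|U_{t_j}(p)|\qquad(0<s\le1). \tag{11}$$

By (5), (6) and the Arzelà–Ascoli theorem, a subsequence of $U_{t_j}/|U_{t_j}(p)|$ converges locally uniformly on $G$. By (5), it also converges in $C^1_{\rm loc}$. The limit $V$ satisfies $\mathrm dV=\Omega_0V$, so it is smooth, and $|V(p)|=1$.

Let $X=\lim u_{t_j}/|U_{t_j}(p)|$ be the block of $V$ with $\gamma=0$. The $C^1$ convergence gives $V=(D^\gamma X)_{|\gamma|\le2}$ and $X\in\mathfrak g$. In particular, $X\not\equiv0$.

Fix $x\in G$. We have $u_{st}(x)=\delta_s^{-1}u_t(\delta_sx)$. So (6) and (11) give, in the limit,

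$$|\delta_s^{-1}X(\delta_sx)|\le C_{\{x\}}\,s^{\ell-d}\qquad(0<s\le1).$$

By the homogeneity of $P$, the function $\phi=a_0\cdot X$ satisfies

$$\phi(\delta_sx)=s^d\,a_0(x)\cdot\delta_s^{-1}X(\delta_sx)=O(s^\ell)\qquad(s\to0).$$

By Lemma 2, the left side is a polynomial in $s$ of degree less than $\ell$. It therefore vanishes, and $\phi\equiv0$ on $G$.

Thus $a_0\cdot X=0$, and applying $\bar L_k$ gives $(\bar L_ka_0)\cdot X=0$ for all $k$. Since $\Delta_2\neq0$ on $G$, we get $X\equiv0$. This contradiction proves (b). ∎

## References

[ABMOZ] M. T. Al Masri, F. Bertrand, F. Meylan, L. Oueidat, H. Zoghaib, *Generalized stationary discs attached to degenerate submanifolds in $\mathbb C^N$*, arXiv:2602.19717.

[BB] F. Bertrand, L. Blanc-Centi, *Stationary holomorphic discs and finite jet determination problems*, Math. Ann. 358 (2014), 477–509.

[BD] F. Bertrand, G. Della Sala, *Stationary discs for smooth hypersurfaces of finite type and finite jet determination*, J. Geom. Anal. 25 (2015), 2516–2545.

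[BDL] F. Bertrand, G. Della Sala, B. Lamel, *Jet determination of smooth CR automorphisms and generalized stationary discs*, Math. Z. (2020), doi:10.1007/s00209-019-02330-9; arXiv:1705.01527. Numbering refers to the arXiv version.

[BM] F. Bertrand, F. Meylan, *Nondefective lifts of stationary discs and the 2-jet determination problem*, arXiv:2611.26498.

[BT] M. S. Baouendi, F. Treves, *A property of the functions and distributions annihilated by a locally integrable system of complex vector fields*, Ann. of Math. 113 (1981), 387–421.

[CM] S. S. Chern, J. K. Moser, *Real hypersurfaces in complex manifolds*, Acta Math. 133 (1974), 219–271.

[E] P. Ebenfelt, *Finite jet determination of holomorphic mappings at the boundary*, Asian J. Math. 5 (2001), 637–662.

[ELZ] P. Ebenfelt, B. Lamel, D. Zaitsev, *Finite jet determination of local analytic CR automorphisms and their parametrization by 2-jets in the finite type case*, Geom. Funct. Anal. 13 (2003), 546–573.

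[Ha] C.-K. Han, *Complete differential system for the mappings of CR manifolds of nondegenerate Levi forms*, Math. Ann. 309 (1997), 401–409.

[J] R. Juhlin, *Determination of formal CR mappings by a finite jet*, Adv. Math. 222 (2009), 1611–1648.

[KMZ] M. Kolář, F. Meylan, D. Zaitsev, *Chern–Moser operators and polynomial models in CR geometry*, Adv. Math. 263 (2014), 321–356.

[KZ] S.-Y. Kim, D. Zaitsev, *Equivalence and embedding problems for CR-structures of any codimension*, Topology 44 (2005), 557–584.

[LM] B. Lamel, N. Mir, *Finite jet determination of local CR automorphisms through resolution of degeneracies*, Asian J. Math. 11 (2007), 201–216.

[T] A. Tumanov, *Infinitesimal automorphisms of quadrics and second jet determination for CR mappings*, arXiv:2207.05307.

[Z] A. Zimmer, *Two boundary rigidity results for holomorphic maps*, arXiv:1810.05669.
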